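\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[A short proof of equivariant approximation]
{Summands of characters and a short proof of the equivariant approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fix}{Fix}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\begin{abstract}
Kionke proved that the normalized multiplicities of a representation of a finite group in the homology of a tower of finite quotients converge to an $L^2$-multiplicity. We give a short, self-contained proof of this theorem and of its Farber and sofic versions. All three follow from one elementary inequality for integer matrices, which passes from a permutation character to each of its summands. In the sofic version, ordinary soficity replaces the hypothesis of relative soficity.
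\end{abstract}

\maketitle

\section{Introduction}

An approximation theorem recovers an $L^2$-invariant of a space with a group action from classical invariants of its quotients. The first such result is due to L\"uck \cite{Luck1994}: along a tower of finite regular coverings which exhausts a free cocompact $G$-CW-complex $X$, the Betti numbers divided by the number of sheets tend to the $L^2$-Betti numbers of $X$.

Symmetries give finer information. If a finite subgroup $H\leq G$ normalizes a finite index subgroup $\Gamma$, then $H_p(X/\Gamma,\bbC)$ is a representation of $H$, and each irreducible character $\chi\in\Irr(H)$ occurs in it with some multiplicity $m(\chi,H_p(X/\Gamma,\bbC))$. Kionke introduced the $L^2$-multiplicities $m_p^{(2)}(\chi,X;G)$, recalled in Definition~\ref{def:multiplicity}, and showed that they govern the growth of these numbers.

\begin{theorem}[Kionke {\cite[Thm.~1.2]{Kionke}}]\label{thm:main}
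Let $H$ be a finite subgroup of a group $G$ and let $X$ be a proper cocompact $G$-CW-complex. If $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ are normal subgroups of finite index in $G$ with trivial intersection, then for all $p\geq0$ and $\chi\in\Irr(H)$
\[
 \lim_{n\to\infty}\frac{m(\chi,H_p(X/\Gamma_n,\bbC))}{[G:\Gamma_n]}=m_p^{(2)}(\chi,X;G).
\]
\end{theorem}

He also proved two stronger forms. One, modelled on Farber's theorem \cite{Farber}, admits subgroups which are not normal \cite[Thm.~5.11]{Kionke}. The other, modelled on the theorem of Elek and Szab\'o \cite{ElekSzabo}, admits normal subgroups of infinite index, provided the quotients are \emph{sofic relative to $H$} \cite[Thm.~5.6]{Kionke}.

The purpose of this article is to prove all three statements by one short argument. The stronger forms are Theorems~\ref{thm:farber} and~\ref{thm:sofic} below. In the latter the quotients only have to be sofic. Thus the question whether soficity implies relative soficity \cite[Question~4.15]{Kionke} need not be settled for the purposes of approximation.

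\subsection*{Methods}
We use a single matrix $T$ over the group ring. For every class function $\phi$ of positive type, the numbers $\phi(T^k)$ decrease to a Betti number $b_p^\phi(X)$. Up to normalization, both the ordinary and the $L^2$-multiplicities are Betti numbers of this kind. Each $\phi(T^k)$ involves only finitely many values of $\phi$, so the whole problem is to bound the error $\phi(T^k)-b_p^\phi(X)$ uniformly in $\phi$.

For a permutation character, integrality and the power series of the logarithm bound the error by a constant times $1/\log(k+1)$. The error is \emph{non-negative and additive in $\phi$}, so the same bound holds for every summand of a permutation character. The $\chi$-isotypic part of $\bbC[G/\Gamma_n]$ provides such a summand, and its field of definition never enters.

No approximation theorem or determinant bound is assumed, and no result of \cite{Kionke} is used without proof. We take for granted the character theory of finite groups, the GNS construction, and the fact that the powers of an operator $0\leq T\leq1$ decrease strongly to the orthogonal projection onto $\ker(1-T)$.

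\subsection*{Earlier work}
The proof in \cite{Kionke} treats each $\chi$ separately. It realizes induced representations over number fields of bounded degree, estimates Fuglede--Kadison determinants through Galois conjugates, and shows that induction preserves a class of ``arithmetically hyperlinear'' characters. It concludes by weak convergence of spectral measures and the Portmanteau theorem. None of these steps is needed here. We do keep Kionke's definitions, and the elementary lemmas of Section~\ref{sec:induction} are versions of observations in his article. For simplicial complexes, Kionke and Schr\"odl-Baumann \cite{KS} gave a second approach to Theorem~\ref{thm:main}. It passes through equivariant Benjamini--Schramm limits and the $\ell^2$-homology of random rooted complexes.

Our ingredients have the following sources. The use of the product of the non-zero eigenvalues of an integer matrix is L\"uck's key idea \cite{Luck1994}, carried over to sofic groups in \cite{ElekSzabo}; for a formulation in terms of traces see \cite{BS}. The numbers $\phi(T^k)$ form L\"uck's characteristic sequence, and its link with the logarithmic series is also his \cite[Sect.~3.7]{LuckBook}. Non-equivariant error bounds of a similar kind were given by Grabowski \cite[Prop.~18]{Grabowski} and by L\"oh and Uschold \cite[Prop.~6.6]{LU}.

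The closest precedent for the passage to summands is Knebusch's approximation theorem for centre-valued Betti numbers \cite{Knebusch}. He dominates delocalized traces by the standard trace in order to bound modified determinants. His result covers normal chains with sofic quotients and conjugacy classes which are finite in $G$, so it is close to Theorem~\ref{thm:sofic}. What we add is the observation that domination, applied directly to the error of the characteristic sequence, proves all of Kionke's approximation theorems at once.

\subsection*{Organization of the article}\mbox{}

\noindent\ref{sec:traces}. \emph{Traces and Betti numbers.} We recall the definitions and construct $T$.

\noindent\ref{sec:summands}. \emph{Summands of sofic characters.} We prove the uniform error bound.

\noindent\ref{sec:induction}. \emph{Traces induced from a finite subgroup.} We write multiplicities as Betti numbers of summands.

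\noindent\ref{sec:main}. \emph{Main results.} We deduce the approximation theorems.

\section{Traces and Betti numbers}\label{sec:traces}

From now on we fix a group $G$, a degree $p\geq0$ and a proper $G$-CW-complex $X$ of finite type. Thus $G$ acts from the right, the stabilizer of each cell is finite and fixes the cell pointwise, and the number $r_j$ of orbits of $j$-cells is finite for every $j$. Put $r=r_p$.

\subsection{The chain complex}
Choose one cell in each orbit. Let $E_j$ be the diagonal $r_j\times r_j$-matrix with entries $|S|^{-1}\sum_{s\in S}s$, where $S$ runs through the stabilizers of the chosen $j$-cells. It is a self-adjoint idempotent, and the rational cellular chain module is $C_j(X)=E_j\,\bbQ[G]^{r_j}$. The boundary maps are left multiplications by matrices $D_j=E_{j-1}D_jE_j$ over $\bbQ[G]$, with $D_0=0$.

If $V$ is a unitary representation of $G$, then $C_j(X)\otimes_G V=E_jV^{r_j}$. We write
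\[
 B(V)\subseteq Z(V)\subseteq V^r
\]
for the boundaries and the cycles of $C_\bullet(X)\otimes_GV$ in degree $p$.

\subsection{The Betti number of a trace}
A function $\phi\colon G\to\bbC$ is of \emph{positive type} if all finite matrices $(\phi(g_i^{-1}g_j))_{i,j}$ are positive semi-definite. We call a class function of positive type a \emph{trace}, and a trace with $\phi(1)=1$ a \emph{character}. (The irreducible characters of a finite group keep their usual normalization.) We extend $\phi$ linearly to $\bbC[G]$ and set $\phi(M)=\sum_i\phi(M_{ii})$ for square matrices $M$.

The GNS construction \cite[Sect.~3.3]{Folland} attaches to a trace $\phi$ a unitary representation $\calH_\phi$ with a cyclic vector $\xi$, unique up to isomorphism, such that $\phi(g)=\langle g\xi,\xi\rangle$. Let $\xi_i\in\calH_\phi^r$ have $\xi$ in position $i$ and zeros elsewhere. For a closed subspace $W\subseteq\calH_\phi^r$ with orthogonal projection $P_W$, put $\dim_\phi W=\sum_i\langle P_W\xi_i,\xi_i\rangle$.

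\begin{definition}
The \emph{$\phi$-Betti number} of $X$ in degree $p$ is
\[
 b_p^\phi(X)=\dim_\phi Z(\calH_\phi)-\dim_\phi\overline{B(\calH_\phi)}.
\]
\end{definition}

For a character the two terms are von Neumann dimensions, and this is the definition in \cite[Sect.~2.3]{Kionke}. The \emph{regular character} $\delta_G$, the indicator function of $\{1\}$, gives the $L^2$-Betti number $b_p^{(2)}(X;G)$.

A quotient homomorphism $q\colon G\to G/\Gamma$ takes $E_j$ and $D_j$ to the corresponding matrices for $X/\Gamma$. Moreover $\calH_{\phi\circ q}=\calH_\phi$ for every trace $\phi$ on $G/\Gamma$. Hence
\begin{equation}\label{eq:quotient}
 b_p^{\phi\circ q}(X)=b_p^\phi(X/\Gamma).
\end{equation}

\subsection{The matrix $T$}
Choose a positive integer $a$ such that the block matrix
\[
 A=a\begin{pmatrix}1-E_p\\ D_p\\ D_{p+1}^*\end{pmatrix}
\]
has entries in $\bbZ[G]$. It has $r$ columns. Write it as a finite sum $A=\sum_gA_g\,g$ with integer matrices $A_g$, and define
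\[
 c=1+\Bigl(\sum_g\norm{A_g}\Bigr)^2,\qquad T=1-c^{-1}A^*A,
\]
where $\norm{\cdot}$ is the operator norm.

\begin{lemma}\label{lem:powers}
For every trace $\phi$ the sequence $\phi(T^k)$ decreases to $b_p^\phi(X)$. In particular, $b_p^\phi(X)$ is additive and positively homogeneous in $\phi$. If $\phi(g)=\Tr(g\mid V)$ for a finite dimensional unitary representation $V$, then
\[
 b_p^\phi(X)=\dim_\bbC H_p(C_\bullet(X)\otimes_GV).
\]
\end{lemma}

\begin{proof}
Let $V$ be any unitary representation. By the choice of the three blocks, the kernel of $A$ on $V^r$ is $Z(V)\cap B(V)^\perp$. By the choice of $c$ we have $0\leq T\leq1$ on $V^r$. So $T^k$ decreases strongly to the projection $P=P_{Z(V)}-P_{\overline{B(V)}}$ onto this kernel. For $V=\calH_\phi$ we obtain
\[
 \phi(T^k)=\sum_i\langle T^k\xi_i,\xi_i\rangle\ \searrow\ \sum_i\langle P\xi_i,\xi_i\rangle=b_p^\phi(X).
\]
For $V$ as in the last assertion, $\phi(T^k)=\Tr(T^k\mid V^r)$ tends to $\Tr(P)=\dim_\bbC Z(V)-\dim_\bbC B(V)$.
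\end{proof}

\section{Summands of sofic characters}\label{sec:summands}

\subsection{An inequality for integer matrices}
This is the only place where arithmetic is used.

\begin{lemma}\label{lem:integer}
Let $M$ be an integer matrix with $N$ columns, let $c\geq\max\{1,\norm{M}^2\}$ and put $S=1-c^{-1}M^*M$. Then
\[
 \Tr(S^k-S^l)\leq\frac{N\log c}{\log(k+1)}\qquad\text{for all } l\geq k\geq1.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_s\in(0,c]$ be the non-zero eigenvalues of $M^*M$, with multiplicities. Up to sign their product is a coefficient of the characteristic polynomial, so it is at least $1$. Put $x_i=1-\lambda_i/c\in[0,1)$. Since $\log(k+1)\leq\sum_{j=1}^k1/j$, we have
\[
 x_i^k\log(k+1)\leq\sum_{j=1}^k\frac{x_i^j}{j}\leq-\log(1-x_i)=\log c-\log\lambda_i.
\]
Summing over $i$ gives $\log(k+1)\sum_ix_i^k\leq N\log c$. The lemma follows, because $\Tr(S^k-S^l)=\sum_i(x_i^k-x_i^l)\leq\sum_ix_i^k$.
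\end{proof}

\subsection{Sofic characters}
A non-empty finite $G$-set $Y$ has the \emph{permutation character} $\theta_Y(g)=|\fix_Y(g)|/|Y|$. These characters suffice for Theorems~\ref{thm:main} and~\ref{thm:farber}. For Theorem~\ref{thm:sofic} we also need their limits.

\begin{definition}[{\cite[Def.~3.1]{Kionke}}]
A character $\theta$ of $G$ is \emph{sofic} if, for some epimorphism $\pi\colon F\to G$, the function $\theta\circ\pi$ is the pointwise limit of a net of permutation characters of $F$.
\end{definition}

A group is \emph{sofic} if its regular character is sofic; this is one of the standard equivalent definitions, cf.\ \cite[Sect.~2.3]{BJ}. If $\theta$ is a sofic character of a quotient $Q$ of $G$, witnessed by $F\to Q$, then its pullback to $G$ is sofic. Indeed, the fibre product $F\times_QG$ maps onto $G$ and acts on every $F$-set.

\subsection{The uniform bound}
We say that a trace $\phi$ is a \emph{summand} of a trace $\theta$ if $\theta-\phi$ is a trace.

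\begin{theorem}\label{thm:summands}
If $\phi$ is a summand of a sofic character, then for all $k\geq1$
\begin{equation}\label{eq:bound}
 0\leq\phi(T^k)-b_p^\phi(X)\leq\varepsilon_k:=\frac{r\log c}{\log(k+1)}.
\end{equation}
Consequently, if each $\phi_n$ is a summand of some sofic character and $\phi_n\to\phi_\infty$ pointwise, then $b_p^{\phi_n}(X)\to b_p^{\phi_\infty}(X)$.
\end{theorem}

\begin{proof}
Let $\theta$ be a sofic character, witnessed by $\pi\colon F\to G$. Choose a preimage $\tilde g\in F$ of each $g\in G$, and put $\tilde A=\sum_gA_g\,\tilde g$ and $\tilde T=1-c^{-1}\tilde A^*\tilde A$. Then $\pi(\tilde T)=T$. For a finite $F$-set $Y$, the action of $\tilde A$ on $\bbC[Y]^r$ is given by an integer matrix with $r|Y|$ columns and norm at most $\sqrt c$. Lemma~\ref{lem:integer} yields
\[
 \theta_Y(\tilde T^k-\tilde T^l)\leq\varepsilon_k\qquad(l\geq k).
\]
Only finitely many values of $\theta_Y$ occur here, so in the limit $\theta(T^k-T^l)\leq\varepsilon_k$. Letting $l\to\infty$ and using Lemma~\ref{lem:powers}, we obtain \eqref{eq:bound} for $\theta$.

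Now let $\theta=\phi+\phi'$ with traces $\phi$ and $\phi'$. By Lemma~\ref{lem:powers},
\[
 \bigl(\phi(T^k)-b_p^\phi(X)\bigr)+\bigl(\phi'(T^k)-b_p^{\phi'}(X)\bigr)=\theta(T^k)-b_p^\theta(X)\leq\varepsilon_k,
\]
and both terms on the left are non-negative. This proves \eqref{eq:bound}.

Finally, the pointwise limit $\phi_\infty$ is a trace, and
\[
 |b_p^{\phi_n}(X)-b_p^{\phi_\infty}(X)|\leq\varepsilon_k+|\phi_n(T^k)-\phi_\infty(T^k)|+|\phi_\infty(T^k)-b_p^{\phi_\infty}(X)|.
\]
Let first $n$ and then $k$ tend to infinity.
\end{proof}

\section{Traces induced from a finite subgroup}\label{sec:induction}

Fix a finite subgroup $H\leq G$. For a function $\psi\colon G\times H\to\bbC$ and $\chi\in\Irr(H)$ define
\[
 \psi[\chi](g)=\frac{\chi(1)}{|H|}\sum_{h\in H}\chi(h)\,\psi(g,h).
\]
The sum $\sum_\chi\chi(1)\chi(h)$ equals $|H|$ for $h=1$ and vanishes otherwise. Therefore
\begin{equation}\label{eq:sum}
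 \sum_{\chi\in\Irr(H)}\psi[\chi]=\psi(\,\cdot\,,1).
\end{equation}
In particular, if all the functions $\psi[\chi]$ are traces, then each of them is a summand of $\psi(\,\cdot\,,1)$. We need two instances.

\subsection{$L^2$-multiplicities}
Write $h^G$ for the conjugacy class of $h$ in $G$. Put $i_G(g,h)=1/|h^G|$ if $h^G$ is finite and contains $g$, and $i_G(g,h)=0$ otherwise. Note that $i_G(\,\cdot\,,1)=\delta_G$.

\begin{lemma}\label{lem:positive}
The function $i_G[\chi]$ is a trace for every $\chi\in\Irr(H)$.
\end{lemma}

\begin{proof}
It is clearly a class function. The elements $h\in H$ with $h^G$ finite form a subgroup $H_0$, whose centralizer $K$ has finite index in $G$. Let $f\colon G\to\bbC$ agree with $\chi$ on $H_0$ and vanish elsewhere. It is of positive type: if the $g_i$ are sorted by their cosets $g_iH_0$, the matrix $(f(g_i^{-1}g_j))$ is block diagonal with positive semi-definite blocks. For $h\in H_0$, the element $tht^{-1}$ takes each value in $h^G$ equally often as $tK$ runs through $G/K$. Hence
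\[
 \sum_{h\in H}\chi(h)\,i_G(g,h)=\frac1{[G:K]}\sum_{tK\in G/K}f(t^{-1}gt),
\]
which is an average of functions of positive type.
\end{proof}

The character $\frac{|H|}{\chi(1)^2}\,i_G[\chi]$ is the induced character $\ind_H^G(\widetilde\chi)$ of \cite{Kionke}, where $\widetilde\chi=\chi/\chi(1)$.

\begin{definition}[{\cite[Def.~5.1]{Kionke}}]\label{def:multiplicity}
The \emph{$L^2$-multiplicity} of $\chi$ in degree $p$ is
\[
 m_p^{(2)}(\chi,X;G)=\frac{\chi(1)}{|H|}\,b_p^{\ind_H^G(\widetilde\chi)}(X)=\frac1{\chi(1)}\,b_p^{i_G[\chi]}(X).
\]
\end{definition}

\subsection{Ordinary multiplicities}
Let $\Gamma\leq G$ be a finite index subgroup normalized by $H$. Then $H$ acts on $G/\Gamma$ from the right by $f\Gamma\cdot h=fh\Gamma$, and this commutes with the left action of $G$. The proportion of fixed points of $y\mapsto gyh^{-1}$ is
\[
 \psi_\Gamma(g,h)=\frac{|\{f\Gamma\in G/\Gamma\mid f^{-1}gf\in h\Gamma\}|}{[G:\Gamma]}.
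\]

\begin{lemma}\label{lem:finite}
For every $\chi\in\Irr(H)$ the function $\psi_\Gamma[\chi]$ is a summand of the permutation character $\theta_{G/\Gamma}$, and
\[
 \frac1{\chi(1)}\,b_p^{\psi_\Gamma[\chi]}(X)=\frac{m(\chi,H_p(X/\Gamma,\bbC))}{[G:\Gamma]}.
\]
\end{lemma}

\begin{proof}
The central idempotent $e=\frac{\chi(1)}{|H|}\sum_h\chi(h)h^{-1}$ projects each right $\bbC[H]$-module onto its $\chi$-isotypic part. Let $V=\bbC[G/\Gamma]$. Then
\[
 [G:\Gamma]\,\psi_\Gamma[\chi](g)=\Tr(v\mapsto gve\mid V)=\Tr(g\mid Ve).
\]
As $Ve$ is a unitary representation of $G$, each $\psi_\Gamma[\chi]$ is a trace, and \eqref{eq:sum} gives the first assertion.

The complex $C_\bullet(X)\otimes_GV$ of right $\bbC[H]$-modules is the complex cellular chain complex of $X/\Gamma$. Multiplication by $e$ is exact, so $H_p(C_\bullet(X)\otimes_GVe)=H_p(X/\Gamma,\bbC)e$. This space has dimension $\chi(1)\,m(\chi,H_p(X/\Gamma,\bbC))$, and Lemma~\ref{lem:powers} gives the formula.
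\end{proof}

\subsection{Chains of normal subgroups}

\begin{lemma}[cf.\ {\cite[Lemma~4.12]{Kionke}}]\label{lem:chains}
If $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ are normal subgroups of $G$ with trivial intersection, then $i_{G/\Gamma_n}(g\Gamma_n,h\Gamma_n)\to i_G(g,h)$ for all $g\in G$ and $h\in H$.
\end{lemma}

\begin{proof}
The conjugacy class of $h\Gamma_n$ is the image of $h^G$, and each finite subset of $G$ injects into $G/\Gamma_n$ for large $n$. If $h^G$ is finite, apply this to $h^G\cup\{g\}$: the two sides are eventually equal. If $h^G$ is infinite, the size of its image tends to infinity, so the left side tends to $0=i_G(g,h)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Farber approximation theorem}
Following \cite[Def.~5.8]{Kionke}, we call a sequence $(\Gamma_n)$ of finite index subgroups \emph{Farber relative to $H$} if every $\Gamma_n$ is normalized by $H$ and $\psi_{\Gamma_n}\to i_G$ pointwise on $G\times H$.

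\begin{theorem}\label{thm:farber}
Let $H$ be a finite subgroup of $G$ and let $X$ be a proper $G$-CW-complex of finite type. If $(\Gamma_n)$ is Farber relative to $H$, then for all $p\geq0$ and $\chi\in\Irr(H)$
\[
 \lim_{n\to\infty}\frac{m(\chi,H_p(X/\Gamma_n,\bbC))}{[G:\Gamma_n]}=m_p^{(2)}(\chi,X;G).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite} the traces $\psi_{\Gamma_n}[\chi]$ are summands of permutation characters. By hypothesis they converge to $i_G[\chi]$. So their Betti numbers converge to $b_p^{i_G[\chi]}(X)$ by Theorem~\ref{thm:summands}. Divide by $\chi(1)$ and apply Lemma~\ref{lem:finite} and Definition~\ref{def:multiplicity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a normal subgroup $\Gamma$ of finite index, the orbit-stabilizer formula for conjugation in $G/\Gamma$ gives $\psi_\Gamma(g,h)=i_{G/\Gamma}(g\Gamma,h\Gamma)$. By Lemma~\ref{lem:chains} the sequence $(\Gamma_n)$ is therefore Farber relative to $H$, and Theorem~\ref{thm:farber} applies.
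\end{proof}

\subsection{The sofic approximation theorem}
Let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal subgroups of arbitrary index with trivial intersection. After omitting finitely many terms we have $H\cap\Gamma_n=\{1\}$, and we regard $H$ as a subgroup of $G/\Gamma_n$.

\begin{theorem}\label{thm:sofic}
Let $H$ be a finite subgroup of $G$, let $X$ be a proper $G$-CW-complex of finite type and let $(\Gamma_n)$ be as above. If $G/\Gamma_n$ is sofic for all large $n$, then for all $p\geq0$ and $\chi\in\Irr(H)$
\[
 \lim_{n\to\infty}m_p^{(2)}(\chi,X/\Gamma_n;G/\Gamma_n)=m_p^{(2)}(\chi,X;G).
\]
\end{theorem}

\begin{proof}
Let $\phi_{n,\chi}$ be the pullback of $i_{G/\Gamma_n}[\chi]$ to $G$. It is a trace by Lemma~\ref{lem:positive}. By \eqref{eq:quotient} and Lemma~\ref{lem:chains},
\begin{equation}\label{eq:pullback}
 b_p^{\phi_{n,\chi}}(X)=\chi(1)\,m_p^{(2)}(\chi,X/\Gamma_n;G/\Gamma_n)
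 \quad\text{and}\quad\phi_{n,\chi}\to i_G[\chi].
\end{equation}
By \eqref{eq:sum}, $\phi_{n,\chi}$ is a summand of the pullback of $\delta_{G/\Gamma_n}$, which is a sofic character for large $n$. Now apply Theorem~\ref{thm:summands}.
\end{proof}

\begin{remark}
In \cite{Kionke} a group $Q\geq H$ is called sofic relative to $H$ if, for some epimorphism $F\to Q$, the pullback of $i_Q$ to $F\times H$ is a limit of permutation characters. Restriction to $F\times\{1\}$ shows that such a group is sofic. Hence Theorem~\ref{thm:sofic} contains \cite[Thm.~5.6]{Kionke}.
\end{remark}

\subsection{Epilogue: arbitrary quotients}
The proofs are now complete. We add an observation which explains why no equivariant form of soficity was needed.

\begin{proposition}
Let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal subgroups with trivial intersection, with no assumption on the quotients. The conclusion of Theorem~\ref{thm:sofic} holds in degree $p$ for all $\chi\in\Irr(H)$ if and only if
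\[
 \lim_{n\to\infty}b_p^{(2)}(X/\Gamma_n;G/\Gamma_n)=b_p^{(2)}(X;G).
\]
\end{proposition}

\begin{proof}
Soficity was not used in \eqref{eq:pullback}. Put $d_n(\chi)=b_p^{\phi_{n,\chi}}(X)-b_p^{i_G[\chi]}(X)$. By \eqref{eq:sum} and additivity,
\[
 \sum_\chi d_n(\chi)=b_p^{(2)}(X/\Gamma_n;G/\Gamma_n)-b_p^{(2)}(X;G).
\]
This gives one implication. For the other, Lemma~\ref{lem:powers} shows that
\[
 \limsup_n b_p^{\phi_{n,\chi}}(X)\leq\lim_n\phi_{n,\chi}(T^k)=i_G[\chi](T^k)
\]
for every $k$, whence $\limsup_nd_n(\chi)\leq0$. If finitely many real sequences have non-positive upper limits and their sum tends to zero, then each of them tends to zero.
\end{proof}

\end{document}
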